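\documentclass[12pt,journal,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,bm}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{example}{Example}
\newtheorem{remark}{Remark}
\newcommand{\K}{\mathbb{K}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\Ex}{\mathbb{E}}
\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\fp}{\mathfrak{p}}

\begin{document}

\title{The Degrees of Freedom of a Gaussian Network\\ Are an Algebraic Invariant}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study Gaussian networks with arbitrary topology and arbitrary message demands at high signal-to-noise ratio. The degrees of freedom of such networks have been found one network at a time, with separate arguments for constant gains, for time-varying gains, and for finite-field models. We prove that these models are equivalent in every network. First, for fixed gains, compute-and-forward achieves the whole capacity region to within a gap that stays bounded as the power grows. Second, for every choice of constant gains the degrees-of-freedom region exists, and it depends on the gains only through the integer polynomial equations that they satisfy. It is the limit of the normalized capacity regions of linear deterministic networks over large prime fields. In particular, algebraically independent constant gains, real or complex, give the same region as continuous fading. These statements need no Diophantine condition and also hold for generalized degrees of freedom. As an application, we give a network in which doubling all antennas more than doubles the degrees of freedom, so the conjectured spatial scale invariance does not hold in general.
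\end{abstract}

\section{Introduction}
\label{sec:intro}

Once a wireless network carries more than one flow, its capacity is known only in special cases, and the cut-set bound can be far from tight. Most of what is known concerns high signal-to-noise ratio (SNR), and it comes from three models. In the first, the channel gains are constant, and codes rely on lattices and Diophantine approximation \cite{etkin,motahari,nazer}. In the second, the gains vary over time, and codes use linear precoding across time slots \cite{cadambe}. In the third, the noise is dropped and signals are vectors over a finite field \cite{adt,bresler}.

The three models tend to give the same answers. The $K$-user interference channel has $K/2$ degrees of freedom both with time-varying gains \cite{cadambe} and with almost all constant gains \cite{motahari}. A two-hop network with $K$ nodes per layer has $K$ degrees of freedom in both cases \cite{cake}. Niesen and Whiting \cite{niesen} showed that almost every constant $K\times K$ channel can be turned into an injective linear map over a finite field, with $K$ degrees of freedom. Thus \emph{compute-and-forward} \cite{nazer}, in which relays decode noiseless functions of what was sent, meets the cooperative upper bound over one hop.

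These agreements were proved by building a scheme in each model and matching it with an upper bound. That method says nothing about networks for which no matching bound is known. There are also reasons to doubt a general principle. The degrees of freedom are discontinuous in the gains \cite{etkin}, and coding jointly over different channel states can create degrees of freedom that no single state has \cite{inseparable}. For a general network it has not been known, to our knowledge, whether the limit defining the degrees of freedom exists, or whether it is the same for almost all gains.

A small example shows why a general principle holds nevertheless. Two transmitters send $x_1$ and $x_2$, and two relays observe $x_1+x_2$ and $x_1+hx_2$ in noise. Suppose each input is the value at $h$ of a polynomial with small integer coefficients. The noiseless outputs are then values of polynomials too, and their coefficients are obtained by shifting and adding those of the inputs. This \emph{formal} channel does not involve the value of $h$. The schemes in \cite{motahari,niesen} use that the polynomial values are well separated, so that the Gaussian channel can carry the formal one. Our starting point is that a well separated set of the right size is also nearly dense. Every input of the Gaussian channel is then close to a polynomial value, up to a shift that takes few bits to describe. So the formal channel can carry the Gaussian one as well, and the two are interchangeable inside any network.

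In this paper, we turn this observation into a theorem for all networks and all gains. We first show that noise can be removed at every receiver, and put back, at a bounded cost in rate. We then show that the degrees-of-freedom region always exists and is determined by the algebraic relations among the gains. Their magnitudes, their Diophantine properties, and their variation over time play no role. The region is a limit of finite-field capacity regions, so both inner and outer bounds can be proved without noise. We use this to give a counterexample to the spatial scale invariance conjectured by Wang, Gou, and Jafar \cite{wgj}.

The closest earlier results treat particular traffic patterns. Deterministic models approximate Gaussian capacity for relay networks with one source \cite{adt} and for the two-user interference channel \cite{bresler}. Anand and Kumar \cite{anand} proved such an approximation for relay, multicast, and one-hop interference networks. Shomorony and Avestimehr \cite{monograph} used deterministic networks to obtain outer bounds for multi-hop networks with several flows. For the one-hop interference channel, Wu, Shamai, and Verd\'u \cite{wsv} gave a formula for the degrees of freedom, and Stotz and B\"olcskei \cite{stotz} gave explicit algebraic conditions for reaching $K/2$. Finite-field counterparts of specific networks are studied in \cite{krishnamurthy}.

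Several of our tools are borrowed. Running many copies of a code in parallel is the method of network equivalence \cite{kem}. Correcting a sum with linear hashes is due to K\"orner and Marton \cite{korner}, and simulating a channel by rejection sampling is standard \cite{harsha}. Nearly invariant sets of polynomials go back to \cite{cadambe,motahari}, and a growth argument of the kind we use to find them appears in \cite{stotz}. Our counterexample follows the practice of building networks from matroids \cite{dfz}.

Section~\ref{sec:defs} describes the models, and Section~\ref{sec:main} presents the results. Section~\ref{sec:prelim} collects tools for emulating one channel on another. The theorems are proved in Sections~\ref{sec:proof1}--\ref{sec:proof3}, and Section~\ref{sec:conclusion} closes with open questions.

\section{Problem Statement and Notation}
\label{sec:defs}

\subsection{Notational Conventions}

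Logarithms are binary. Signals lie in $\K=\R$ or $\K=\C$, and $\kappa\in\{1,2\}$ is the real dimension of $\K$. We write $[v]$ for a point nearest to $v$ in $\Z$ or in the Gaussian integers, respectively, so that $|v-[v]|\le1$. Balls are closed balls in $\K$. A ball of radius $s$ contains at most $(2s+1)^\kappa$ points with mutual distances at least one, and hence is covered by that many unit balls. The \emph{norm} of a polynomial is the sum of the absolute values of its coefficients. The distance between two rate regions is their Hausdorff distance in the maximum norm. The letter $c$ denotes positive constants that depend only on the number of links.

\subsection{Problem Statement}

A \emph{network} has finitely many nodes, each with some transmit and some receive antennas. A \emph{link} $e=(j,i)$ leads from transmit antenna $i$ to receive antenna $j$. There are $E\ge1$ links, and cycles are allowed. Link $e$ has a positive integer \emph{strength} $n_e$, and $n=\max_e n_e$. There are finitely many independent uniform messages $w_\mu$. Each is given to some set of nodes and is requested by some set of nodes, at least one of which was not given it. This covers multiple unicast, multicast, broadcast, cooperation, and side information.

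In the \emph{Gaussian channel}, antenna $j$ observes at time $t$
\begin{equation}
\label{eq:gauss}
y_j[t]=\sum_i h_{j,i}[t]\,P^{n_{j,i}/2}\,x_i[t]+z_j[t].
\end{equation}
Such sums always run over the links into $j$. The noise is i.i.d.\ Gaussian with unit variance, circularly symmetric if $\K=\C$. The gains $\bm H[t]=(h_e[t])_e$ form a stationary ergodic process, independent of the messages and the noise, with $h_e[t]\ne0$ and $\Ex\log(1+|h_e[t]|)<\infty$. Constant gains are a special case. All nodes know the current and past gains. Our outer bounds allow them to know the future gains too.

In a \emph{code} of length $T$, the input $x_i[t]$ is a function of the messages given to its node, the outputs at that node before time $t$, and the known gains. It must satisfy $\frac1T\sum_t\Ex|x_i[t]|^2\le1$. The codes we construct have $|x_i[t]|\le1$ always, so the exact form of the power constraint is immaterial. After time $T$, each node estimates the messages it requested. The \emph{capacity region} $\mc C(\bm H,P)$ is the closure of the set of rate tuples achievable with arbitrarily small average error probability. The \emph{degrees-of-freedom region} is
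\begin{equation}
\label{eq:dof}
\lim_{P\to\infty}\frac{\mc C(\bm H,P)}{\frac\kappa2\log P},
\end{equation}
if this limit exists. The usual definition is the case in which all $n_e$ equal one. Other strengths give, after rescaling $\log P$, the generalized degrees of freedom for any positive rational link exponents.

We compare \eqref{eq:gauss} with two noiseless channels on the same network. For constant gains, put $G_e=h_eP^{n_e/2}$. The \emph{rounded channel}, a version of the discrete superposition model of \cite{anand}, has inputs $|x_i|\le1$ and outputs
\begin{equation}
\label{eq:rounded}
y_j=\sum_i\,[G_{j,i}x_i].
\end{equation}
Its capacity region is $\mc C_{\rm rd}(\bm H,P)$. The \emph{finite-field channel} has a prime $p$ and gains $\bm g\in\F_p^E$. Its inputs are $(x_{i,1},\dots,x_{i,n})\in\F_p^n$, and its outputs are
\begin{equation}
\label{eq:field}
y_{j,k}=\sum_i g_{j,i}\,x_{i,\,n_{j,i}-k},\qquad 0\le k<n,
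\end{equation}
where $x_{i,l}=0$ for $l\le0$. Its capacity region is $\mc C_p(\bm g)$. When all $g_e$ equal one, this is the linear deterministic model of \cite{adt}.

Finally, the \emph{relation ideal} of a gain vector $\bm H$ is
\[
I(\bm H)=\{f\in\Z[\xi_1,\dots,\xi_E]: f(\bm H)=0\}.
\]
The gains are algebraically independent when $I(\bm H)=0$, which holds for almost every $\bm H$. A sequence $(p_\nu,\bm g_\nu)$ \emph{approaches} an ideal $\fp=I(\bm H)$ if, for each integer polynomial $f$ and all $\nu$ large enough depending on $f$, we have $f(\bm g_\nu)=0$ in $\F_{p_\nu}$ exactly when $f\in\fp$. Taking $f$ constant shows that $p_\nu\to\infty$. Such sequences always exist. Indeed, given finitely many nonzero elements of the ring $\Z[\bm H]$, there are infinitely many primes $p$ with a ring homomorphism $\Z[\bm H]\to\F_p$ that is nonzero on all of them \cite[Theorem~1.1]{vww}.

\section{Main Results}
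\label{sec:main}

Our first result says that noise can be removed at every antenna of every network at little cost. Let $s_-=\min_e|G_e|$ and $s_+=\max_e|G_e|$.

\begin{theorem}
\label{thm:gap}
There are constants $c_1,c_2$, depending only on $E$, such that for every network with constant gains and $s_-\ge c_1$,
\[
\mc C(\bm H,P)\subseteq\rho\,\mc C_{\rm rd}(\bm H,P)
\quad\text{and}\quad
\mc C_{\rm rd}(\bm H,P)\subseteq\rho\,\mc C(\bm H,P),
\qquad \rho=1+\frac{c_1}{\log s_-}.
\]
In particular, the distance between the two regions is at most $c_2\log s_+/\log s_-$, which stays bounded as $P\to\infty$.
\end{theorem}

In the codes behind the second inclusion, every receive antenna decodes the noiseless sum \eqref{eq:rounded}, and its node acts on that sum alone. Compute-and-forward is therefore optimal to within a bounded gap for any topology and any demands, although the capacity region itself is unknown.

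The rounded channel still depends on the digits of the gains. The next theorem, which is our main result, shows that at the level of degrees of freedom only their algebraic relations matter.

\begin{theorem}
\label{thm:main}
Fix a network, and let $\fp$ be the relation ideal of some vector of nonzero complex gains. There is a compact set $\mc D(\fp)$ with the following properties.
\begin{enumerate}
\item[(a)] For every real or complex Gaussian channel with $I(\bm H[t])=\fp$ almost surely, the limit \eqref{eq:dof} exists and equals $\mc D(\fp)$.
\item[(b)] For every sequence $(p_\nu,\bm g_\nu)$ approaching $\fp$,
\[
\lim_{\nu\to\infty}\frac{\mc C_{p_\nu}(\bm g_\nu)}{\log p_\nu}=\mc D(\fp).
\]
\end{enumerate}
\end{theorem}

Part~(a) applies to \emph{every} vector of constant gains, with no exceptional set. Part~(b), with all gains equal to one, shows that the linear deterministic model over large prime fields gives the exact generalized degrees of freedom of every network with gains $P^{n_e/2}$. The case $\fp=0$ is the one most often studied.

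\begin{corollary}
\label{cor:generic}
In every network, the following channels have the same degrees-of-freedom region $\mc D(0)$:
\begin{enumerate}
\item[(i)] real or complex constant gains that are algebraically independent, and hence almost all constant gains;
\item[(ii)] real or complex fading in which $\bm H[t]$ has a density.
\end{enumerate}
Moreover, if $\bm g$ is uniform on $\F_p^E$, then $\mc C_p(\bm g)/\log p\to\mc D(0)$ in probability as $p\to\infty$.
\end{corollary}

Any inner or outer bound on the degrees of freedom proved in one of these models thus holds in all of them. For instance, the $K$ degrees of freedom of the two-hop network \cite{cake} are attained by every channel with algebraically independent gains, however well they are approximated by rationals.

Algebraic relations can change the region, as \cite{etkin} shows. The next theorem says that complicated relations change it only slightly.

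\begin{theorem}
\label{thm:stable}
Let $m\ge2$, and suppose the relation ideals $\fp$ and $\fp'$ contain the same polynomials among those of degree at most $m$ and norm at most $2(E+2)^m$. Then
\[
\mc D(\fp')\subseteq\Bigl(1+c_3\frac{\log m}{m}\Bigr)\mc D(\fp),
\]
where $c_3$ depends only on $E$ and $n$.
\end{theorem}

\begin{example}
Let the gains be fixed nonzero integer polynomials in one parameter $h$. By Theorem~\ref{thm:main}, the region is the same for $h=\pi$, for a Liouville number $h$, and for $h$ fading with any density. It is also the same for $h=\sqrt2$ and $h=-\sqrt2$, provided no gain vanishes there.

Now let $h=a/b$ in lowest terms, with $b$ large. A nonzero integer polynomial vanishing at $a/b$ has leading coefficient divisible by $b$. So Theorem~\ref{thm:stable} applies with $m$ proportional to $\log b$, and the region is within $O(\log\log b/\log b)$ of its value at transcendental $h$. In any network, the discontinuities at rational gains therefore shrink as the denominators grow.
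\end{example}

Corollary~\ref{cor:generic} shows that variation in time adds nothing to generic constant gains. One might expect the same of variation in space. It was conjectured in \cite{wgj} that, for generic gains, multiplying the number of antennas at every node by $q$ multiplies the degrees of freedom by $q$. This is false in general.

\begin{theorem}
\label{thm:scale}
There is an acyclic network with three messages and all $n_e=1$ with the following property. Let $d_q$ be its sum degrees of freedom, for generic gains, after all antenna numbers are multiplied by $q$. Then
\[
d_1\le3-\tfrac1{26},\qquad d_q=3q\quad\text{for all }q\ge2.
\]
\end{theorem}

The reason is that scalar gains commute and matrix gains do not. The network has several hops and multicast demands, so it leaves the conjecture open for one-hop interference networks.

\begin{remark}
Theorem~\ref{thm:main} identifies the models with each other, but it does not give a single-letter formula for $\mc D(\fp)$. Such a formula would have to cover wireline network coding. The theorem also assumes exact channel knowledge, and the speed of convergence in \eqref{eq:dof} depends on the gains.
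\end{remark}

\begin{remark}
The gap in Theorem~\ref{thm:gap} depends on the ratio of the strongest to the weakest link, measured in decibels. A gap that is uniform over all gains would have a consequence for wireline networks. A link of gain $1/4$ has positive capacity in \eqref{eq:gauss} and none in \eqref{eq:rounded}. By scaling the other links and using \cite{kem}, a uniform gap would imply that an edge of vanishing capacity has a vanishing effect on network coding capacity. This is a form of the edge removal problem \cite{jalali}, which to our knowledge is open.
\end{remark}

\section{Preliminaries: Emulating One Channel on Another}
\label{sec:prelim}

All inclusions between regions are proved by running a code for a \emph{target} channel $\mc A$ on a \emph{host} channel $\mc B$ over the same network. We write $\mc C(\mc A)$ and $\mc C(\mc B)$ for their capacity regions. The nodes may use common randomness. It can be fixed afterwards without increasing the average error probability, since our inputs satisfy the constraints of the host for every value of it.

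A link of the host \emph{supports rate $b$} if it can communicate reliably at that rate while all other antennas send zero. With inputs uniform on the unit ball, a Gaussian link of gain $G$ has mutual information at least $\kappa\log|G|-2$, by comparing the entropies of signal and noise. It therefore supports every rate below
\begin{equation}
\label{eq:linkrate}
\Ex\max\{\kappa\log|G|-2,\,0\}.
\end{equation}

\begin{lemma}
\label{lem:stack}
Suppose that for every code for $\mc A$, of length $T$, and all large $N$, the following can be done with at most $\rho NT$ uses of $\mc B$. Given $N$ independent uniform message tuples, the nodes reproduce the outputs of $N$ independent runs of the code, except with probability tending to zero as $N\to\infty$. Then $\mc C(\mc A)\subseteq\rho\,\mc C(\mc B)$.
\end{lemma}

\begin{IEEEproof}
Take a code with error probability at most $\eta<1/8$ and message sizes $W_\mu$. By the Gilbert bound, there is an outer code of length $N$ over $\Z/W_\mu\Z$ with minimum distance larger than $4\eta N$ and at least $W_\mu^{(1-4\eta)N}2^{-NH_2(4\eta)}$ codewords, where $H_2$ is the binary entropy. Encode message $\mu$ with this code, and add an independent uniform pad from the common randomness to each symbol. The padded symbols are independent and uniform, and we use them as the messages of the $N$ runs.

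With probability tending to one, the runs are reproduced correctly and at most $2\eta N$ of them end in error. Each destination then removes the pads and corrects the errors. The rate of message $\mu$ is at least $((1-4\eta)\log W_\mu-H_2(4\eta))/(\rho T)$. Now let $\eta\to0$.
\end{IEEEproof}

Call a channel \emph{additive} if $y_j=\sum_if_{j,i}(x_i)$, where the maps $f_{j,i}$ take finitely many values in a torsion-free abelian group. The next lemma says that it is enough for a receiver to guess such an output in few attempts.

\begin{lemma}
\label{lem:denoise}
Let $\mc A$ be additive, and let $\mc B$ be a Gaussian or finite-field channel whose links all support rate $b$. Suppose each transmit antenna maps its input for $\mc A$ to an input for $\mc B$, of modulus at most one in the Gaussian case. Suppose each receive antenna $j$ then ranks the possible outputs of $\mc A$, using its output of $\mc B$. Both steps may use the current gains and fresh common randomness. Assume that the true output has rank at most $\varrho_j$, where $\varrho_j$ depends only on the current gains, noise, and randomness, and $\Ex\log\varrho_j\le\sigma$. Then
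\[
\mc C(\mc A)\subseteq\Bigl(1+\frac{E(2\sigma+5)}{b}\Bigr)\mc C(\mc B).
\]
\end{lemma}

\begin{IEEEproof}
We perform step $t$ of all $N$ runs before starting step $t+1$, which respects causality. First send the $N$ inputs of this step in $N$ slots of $\mc B$. Antenna $j$ lists all sequences of $N$ outputs whose ranks $r_1,\dots,r_N$ satisfy
\[
\sum_{v=1}^N2\log(r_v+1)\le N(2\sigma+3).
\]
Since $\sum_{r\ge1}(r+1)^{-2}<1$, the list has at most $2^{N(2\sigma+3)}$ members. Since $\Ex[2\log(\varrho_j+1)]\le2\sigma+2$, the ergodic theorem shows that it contains the true sequence with probability tending to one.

The values of the $f_{j,i}$ generate a free abelian group of finite rank. Choose a prime $p'$ such that reduction modulo $p'$ is injective on the finite set of possible outputs. From the common randomness, draw a uniform $\F_{p'}$-linear hash of the reduced sequences, with between $N(2\sigma+4)$ and $N(2\sigma+4)+\log p'$ output bits. Over each link $(j,i)$ in turn, send the hash of the sequence of values $f_{j,i}(x_i)$. For large $N$, this takes at most $N(2\sigma+5)/b$ slots per link.

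By adding these hashes, antenna $j$ obtains the hash of its true output sequence. A wrong member of the list has the same hash with probability at most $2^{-N}$ in total. The number of steps is fixed, so Lemma~\ref{lem:stack} applies.
\end{IEEEproof}

For the opposite direction we need the following two lemmas.

\begin{lemma}
\label{lem:simulate}
Let $\mc B$ be a noiseless channel whose links all support rate $b$. Suppose one use of $\mc A$ can be reproduced exactly from $M$ uses of $\mc B$, common randomness, and one prefix-free binary string per link, computed at the transmitting end. Suppose that for every code for $\mc A$ the expected length of each string, averaged over time, is at most $\sigma$. Then
\[
\mc C(\mc A)\subseteq\Bigl(M+\frac{E(\sigma+2)}{b}\Bigr)\mc C(\mc B).
\]
\end{lemma}

\begin{IEEEproof}
Again perform the $N$ runs step by step. If $\mc A$ has random gains, the common randomness supplies an independent copy of the gain process for each run. Let $\sigma_{e,t}$ be the expected length of the string on link $e$ at step $t$. The runs are i.i.d., so with probability tending to one their $N$ strings have total length at most $N(\sigma_{e,t}+1)$. For large $N$, it suffices to reserve $N(\sigma_{e,t}+2)/b$ slots for them. Sum over $e$ and $t$, and apply Lemma~\ref{lem:stack}.
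\end{IEEEproof}

We use the standard prefix-free codes that describe a positive integer $J$ with at most $2\log J+1$ bits and a point $[v]$ with at most $c\log(2+|v|)$ bits.

\begin{lemma}
\label{lem:noise}
Let $s\in[1/E,1]$. Using common randomness and a string of expected length at most $c\log(2+|v|)$, a transmitter that knows $v\in\K$ can give a receiver the value $v+z$. Here $z$ is Gaussian with variance $s$ and is independent of $v$ and of all earlier variables.
\end{lemma}

\begin{IEEEproof}
Send $[v]$, and put $r=v-[v]$. Let $f$ and $f_0$ be the centered Gaussian densities with variances $s$ and $2s$. Completing the square gives $f(y-r)\le c_0f_0(y)$ for all $y$ and all $|r|\le1$, with $c_0$ depending only on $E$. Fresh common randomness provides i.i.d.\ samples $Y_1,Y_2,\dots$ from $f_0$. The transmitter accepts $Y_J$ with probability $f(Y_J-r)/(c_0f_0(Y_J))$ and sends the first accepted index. This index has mean $c_0$, and the accepted sample has density $f(\cdot-r)$. The receiver outputs $[v]+Y_J$.
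\end{IEEEproof}

\section{Proof of Theorem~\ref{thm:gap}}
\label{sec:proof1}

Take $c_1$ large. By \eqref{eq:linkrate}, every Gaussian link then supports rate $\frac12\log s_-$. So does every rounded link, because $[G_ex]$ takes at least $|G_e|$ values.

We first emulate the rounded channel, which is additive, on the Gaussian channel. Each antenna sends its input unchanged. The Gaussian output at $j$ is within distance $|z_j|+E$ of the rounded output. If candidates are ranked by distance, the true one has rank at most $(2|z_j|+2E+1)^\kappa$. Lemma~\ref{lem:denoise} applies with $\sigma=c$ and gives $\mc C_{\rm rd}\subseteq\rho\,\mc C$.

We next emulate the Gaussian channel on the rounded channel. Antenna $i$ writes $x_i=[x_i]+r_i$ and sends $r_i$. Then
\[
\sum_iG_{j,i}x_i=\sum_i[G_{j,i}r_i]+\sum_iG_{j,i}[x_i]+\sum_iv_{j,i},
\qquad v_{j,i}=G_{j,i}r_i-[G_{j,i}r_i].
\]
The first sum on the right is the output of the rounded channel. The string on link $(j,i)$ describes $[x_i]$, which supplies the second sum. It also conveys $v_{j,i}+z_{j,i}$ by Lemma~\ref{lem:noise}, where the independent noises $z_{j,i}$ have equal variances adding up to one at antenna $j$. An antenna with no incoming link generates its noise itself. This reproduces \eqref{eq:gauss} exactly.

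We have $|v_{j,i}|\le1$. By Jensen's inequality and the power constraint, the time average of $\Ex\log(2+|x_i[t]|)$ is at most $\log3$. Lemma~\ref{lem:simulate} applies with $M=1$ and $\sigma=c$ and gives $\mc C\subseteq\rho\,\mc C_{\rm rd}$.

Each message is requested by a node that does not have it, and in the rounded channel this node receives at most $c\log s_+$ bits per slot. So all rates in $\mc C_{\rm rd}$ are at most $c\log s_+$, and the distance between the two regions is at most $(\rho-1)c\log s_+$. \hfill\IEEEQED

\section{Proof of Theorems~\ref{thm:main} and~\ref{thm:stable}}
\label{sec:proof2}

We outline the construction in Section~\ref{sec:outline} and prove the theorems from three lemmas in Section~\ref{sec:details}. The lemmas are proved in the remaining subsections.

\subsection{Description of the Emulation}
\label{sec:outline}

From the ideal $\fp$ alone we build a noiseless \emph{digit channel}. Its inputs lie in a finite set $A$ of polynomials modulo $\fp$, and its outputs lie in a set that is only slightly larger on a logarithmic scale. The set $A$ is chosen once and does not grow with $P$ or $p$.

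To connect the digit channel to a physical one, we evaluate $M$ digits at the actual gains and combine them with $M$ random multipliers. This map commutes with the action of the channel. We choose $M$ so that $|A|^M$ matches the number of distinguishable points in one signal level. The random multipliers then make the map nearly injective, and hence nearly surjective. Near injectivity lets the physical channel emulate the digit channel, and near surjectivity gives the reverse. Since only finitely many polynomials are ever evaluated, no Diophantine estimate is needed.

\subsection{Detailed Proof}
\label{sec:details}

Let $\Gamma=\Z[\xi_1,\dots,\xi_E]/\fp$. This ring embeds in $\C$, so it is a torsion-free domain. Let $\tau_e\ne0$ be the image of $\xi_e$. Define finite subsets of $\Gamma$ by
\[
A_0=\{-1,0,1\},\qquad A_{r+1}=A_r+A_r+\sum_e\tau_eA_r,
\]
where the sums are sumsets. These sets are symmetric, contain zero, and increase with $r$. In particular, $A_r-A_r\subseteq A_{r+1}$.

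\begin{lemma}
\label{lem:growth}
There are numbers $0<\varepsilon_m\le c(\log m)/m$, depending only on $m$ and $E$, such that for every $m\ge2$ some $r\le m-2$ satisfies
\[
\log|A_{r+2}|\le(1+\varepsilon_m)\log|A_r|.
\]
\end{lemma}

Fix $m$ and the smallest such $r$, and write
\[
\varepsilon=\varepsilon_m,\qquad A=A_r,\qquad A'=A_{r+1},\qquad A''=A_{r+2},\qquad a=\log|A|.
\]
The digit channel has inputs $(b_{i,1},\dots,b_{i,n})\in A^n$ and outputs
\begin{equation}
\label{eq:digit}
d_{j,k}=\sum_i\tau_{j,i}\,b_{i,\,n_{j,i}-k}\in A',\qquad0\le k<n,
\end{equation}
where $b_{i,l}=0$ for $l\le0$. It is additive. Each of its links supports rate $a$, since multiplication by $\tau_e$ is injective. Let $\mc S_m$ be its capacity region divided by $a$. This set is bounded, because the output alphabets are finite.

By a \emph{physical channel} we mean a Gaussian channel as in Theorem~\ref{thm:main}(a) or a finite-field channel as in part~(b). Set
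\[
Q=\sqrt P\ \text{ and }\ \Lambda=\kappa\log Q,
\qquad\text{or}\qquad \Lambda=\log p_\nu,
\]
respectively. Below, $o(\Lambda)$ refers to $\Lambda\to\infty$ with $m$ and the law of the gains fixed.

Evaluation at the current gains is a ring homomorphism $\phi$ from $\Gamma$ to $\K$ or to $\F_p$, and it is nonzero on $A''\setminus\{0\}$. In the Gaussian case this holds almost surely. In the finite-field case it holds for large $\nu$, because $\fp$ is finitely generated and $A''$ is finite. Let $M=\lceil\Lambda/a\rceil$, and define
\[
u(\bm b)=\sum_{v=1}^M\theta_v\,\phi(b_v),\qquad\bm b\in\Gamma^M.
\]
The multipliers $\theta_v$ are drawn afresh for each slot from the common randomness. In the finite-field case they are independent and uniform on $\F_p$. In the Gaussian case they are independent and uniform on the ball of radius $Q/(M\beta)$ around zero, where $\beta=\max_{d\in A''}|\phi(d)|$. Thus $|u|\le Q$ on $(A'')^M$. In both cases $u$ is additive, and
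\begin{equation}
\label{eq:commute}
u(\tau_e\bm b)=\phi(\tau_e)\,u(\bm b),
\end{equation}
where $\phi(\tau_e)$ is the gain $h_e$ or $g_e$.

Let $L\ge1$ be the number of $\bm d\in(A'')^M$ with $|u(\bm d)|\le2$ in the Gaussian case, or with $u(\bm d)=0$ in the finite-field case.

\begin{lemma}
\label{lem:multipliers}
We have $\Ex\log L\le\varepsilon\Lambda+o(\Lambda)$. Moreover, $u$ maps at most $L$ points of $(A')^M$ into any one unit ball of $\K$, or to any one element of $\F_p$.
\end{lemma}

\begin{lemma}
\label{lem:equiv}
Let $\mc S$ be the capacity region of a physical channel divided by $\Lambda$. For all sufficiently large $P$ or $\nu$,
\[
\mc S_m\subseteq(1+5En\varepsilon)\,\mc S
\qquad\text{and}\qquad
\mc S\subseteq(1+5En\varepsilon)\,\mc S_m.
\]
\end{lemma}

We now prove Theorem~\ref{thm:main}. Lemma~\ref{lem:equiv} with $m=2$ shows that the normalized regions $\mc S$ of a physical channel eventually lie in a fixed bounded set. For each $m$, the same lemma shows that any two sufficiently late regions are contained in each other up to the factor $(1+5En\varepsilon_m)^2$. Since $\varepsilon_m\to0$, they form a Cauchy family of compact sets, and so they converge. The limit $\mc D$ satisfies
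\begin{equation}
\label{eq:sandwich}
(1+5En\varepsilon_m)^{-1}\mc S_m\subseteq\mc D\subseteq(1+5En\varepsilon_m)\,\mc S_m
\end{equation}
for every $m$. Hence $\mc D=\lim_m\mc S_m$. The sets $\mc S_m$ depend only on the network and on $\fp$, which proves Theorem~\ref{thm:main}.

For Corollary~\ref{cor:generic}, note that there are countably many nonzero integer polynomials and that each vanishes on a null set. This gives (i) and (ii). When $\fp=0$, the proof of Lemma~\ref{lem:equiv} uses only that $p$ is large and that the finitely many nonzero polynomials in $A''$ do not vanish at $\bm g$. For uniform $\bm g$, this holds with probability $1-O(1/p)$ by the Schwartz--Zippel lemma. The last claim of the corollary follows.

For Theorem~\ref{thm:stable}, form the sets $A_0,\dots,A_m$ first in the polynomial ring itself. By induction, their members have degree at most $m$ and norm at most $(E+2)^m$. By hypothesis, two of them agree modulo $\fp$ exactly when they agree modulo $\fp'$. The two ideals therefore give the same $r$ and, up to relabeling, the same digit channel. Applying \eqref{eq:sandwich} to both gives $\mc D(\fp')\subseteq(1+5En\varepsilon_m)^2\mc D(\fp)$. \hfill\IEEEQED

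\subsection{Proof of Lemma~\ref{lem:growth}}

Every element of $A_r$ is the image of a polynomial of degree at most $r$ and norm at most $(E+2)^r$. There are at most $(r+1)^E$ monomials of such degree, so
\[
\log|A_r|\le(r+1)^E\log\bigl(2(E+2)^r+1\bigr)\le c(r+1)^{E+1}.
\]
Consider the $\lfloor m/2\rfloor$ ratios $\log|A_{r+2}|/\log|A_r|$ with $r$ even and $r\le m-2$. Since $\log|A_0|>1$, their product is at most $c(m+1)^{E+1}$. One of them is therefore at most
\[
1+\varepsilon_m:=\bigl(c(m+1)^{E+1}\bigr)^{1/\lfloor m/2\rfloor},
\]
and this $\varepsilon_m$ has the stated order. \hfill\IEEEQED

\subsection{Proof of Lemma~\ref{lem:multipliers}}

Suppose several points of $(A')^M$ are mapped into one unit ball, or to one field element. Subtracting one of them from all of them gives distinct points of $(A'')^M$ that are counted by $L$. This proves the second claim.

For the first claim, note that
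\begin{equation}
\label{eq:count}
\log L\le M\log|A''|\le(1+\varepsilon)(\Lambda+a).
\end{equation}
In the finite-field case, $u(\bm d)$ is uniform on $\F_p$ for each nonzero $\bm d\in(A'')^M$. So $\Ex L\le1+|A''|^M/p$, and Jensen's inequality with \eqref{eq:count} gives the claim.

In the Gaussian case, condition on the gains and let $\gamma>0$ be the minimum of $|\phi|$ on $A''\setminus\{0\}$. Suppose $d_v\ne0$. Given the multipliers other than $\theta_v$, the value $u(\bm d)$ is uniform on a ball of radius at least $Q\gamma/(M\beta)$. Hence
\[
\Ex[L\mid\bm H]\le1+|A''|^M\Bigl(\frac{2M\beta}{Q\gamma}\Bigr)^\kappa .
\]
Using $Q^\kappa=2^\Lambda$, \eqref{eq:count}, and Jensen's inequality,
\[
\Ex[\log L\mid\bm H]\le\varepsilon\Lambda+(1+\varepsilon)a+\kappa\log(2M\beta/\gamma)+1.
\]
Since $M\le\Lambda/a+1$, the right side is $\varepsilon\Lambda+o(\Lambda)$ for each fixed $\bm H$. By \eqref{eq:count}, the ratio $(\log L)/\Lambda$ is uniformly bounded for $\Lambda\ge1$. The reverse Fatou lemma now allows us to average over $\bm H$. \hfill\IEEEQED

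\subsection{Proof of Lemma~\ref{lem:equiv}}

Throughout, $\bm b_{i,l}\in A^M$ and $\bm d_{j,k}\in(A')^M$ denote the inputs and outputs of $M$ parallel uses of the digit channel.

\emph{The physical channel emulates the digit channel.}
For large $\Lambda$, every physical link supports rate $\Lambda/2$. In the Gaussian case this follows from \eqref{eq:linkrate}, because $n_e\ge1$ and $|h_e|\ge Q^{-1/4}$ with probability tending to one.

In the finite-field case, send $x_{i,l}=u(\bm b_{i,l})$. By \eqref{eq:commute}, the outputs are $y_{j,k}=u(\bm d_{j,k})$. By Lemma~\ref{lem:multipliers}, at most $\varrho_j=L^n$ candidates agree with them, and we rank these first.

In the Gaussian case, assume $Q\ge1$ and send
\[
x_i=\frac1n\sum_{l=1}^nQ^{-l}u(\bm b_{i,l}),
\]
which has modulus at most one. By \eqref{eq:gauss} and \eqref{eq:commute},
\begin{equation}
\label{eq:received}
ny_j=\sum_{k=0}^{n-1}Q^ku(\bm d_{j,k})+\zeta_j,
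\qquad
|\zeta_j|\le s_j:=n|z_j|+n\sum_i|h_{j,i}|.
\end{equation}
Here $\zeta_j$ collects the noise and the terms with $l>n_{j,i}$. Rank the candidates $(\bm d_0,\dots,\bm d_{n-1})$ by the distance of $\sum_kQ^ku(\bm d_k)$ from $ny_j$.

We count the candidates within distance $s_j$, starting from the top digit. The digits below level $k$ contribute at most $kQ^k$ in modulus. So, once $\bm d_{k+1},\dots,\bm d_{n-1}$ are chosen, $u(\bm d_k)$ lies in a known ball of radius $s_j+n$. Covering this ball by unit balls and using Lemma~\ref{lem:multipliers}, we find that the true output has rank at most
\[
\varrho_j=\bigl(L\,(2s_j+2n+1)^\kappa\bigr)^n.
\]

The expectation $\Ex\log(1+s_j)$ is finite and does not depend on $P$. In both cases, therefore, $\Ex\log\varrho_j\le n\varepsilon\Lambda+o(\Lambda)$. Apply Lemma~\ref{lem:denoise} with $b=\Lambda/2$ and with the $M$ parallel digit channels as target. Its factor is $1+4En\varepsilon+o(1)$. The target region contains $Ma\,\mc S_m$, and $Ma\ge\Lambda$. This proves the first inclusion.

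\emph{The digit channel emulates the physical channel.}
In the finite-field case, Lemma~\ref{lem:multipliers} shows that $u(A^M)$ has at least $|A|^M/L\ge p/L$ elements. For each input symbol $x_{i,l}$, the common randomness provides a sequence of independent uniform shifts in $\F_p$. The transmitter finds the first shift $s_{i,l}$ for which
\[
x_{i,l}=u(\bm b_{i,l})+s_{i,l}\quad\text{for some }\bm b_{i,l}\in A^M.
\]
Given $u$, the index of this shift has mean at most $L$. The transmitter sends $\bm b_{i,l}$ over the digit channel and describes the index on each outgoing link. Antenna $j$ computes
\[
u(\bm d_{j,k})+\sum_ig_{j,i}\,s_{i,\,n_{j,i}-k}=y_{j,k},
\]
with $s_{i,l}=0$ for $l\le0$. Each string has expected length at most $n(2\Ex\log L+1)$.

In the Gaussian case, let $\mc U$ be the union of the unit balls centered at $u(\bm b)$, $\bm b\in A^M$. It lies in the ball of radius $Q+1$ around zero. By Lemma~\ref{lem:multipliers}, each point belongs to at most $L$ of these balls. So the volume of $\mc U$ is at least $Q^\kappa/L$ times that of a unit ball. If $|v|\le Q$ and $s$ is uniform on the ball of radius $2Q+1$ around zero, it follows that
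\begin{equation}
\label{eq:cover}
\Pr(v-s\in\mc U)\ge\frac{Q^\kappa}{L(2Q+1)^\kappa}\ge\frac1{3^\kappa L}.
\end{equation}

Antenna $i$ sets $r_{i,0}=x_i-[x_i]$. For $l=1,\dots,n$, it scans a fresh common sequence of such shifts and takes the first one, $s_{i,l}$, that permits a decomposition
\[
Qr_{i,l-1}=u(\bm b_{i,l})+s_{i,l}+r_{i,l},
\qquad\bm b_{i,l}\in A^M,\quad|r_{i,l}|\le1.
\]
By \eqref{eq:cover}, the index of this shift has conditional mean at most $3^\kappa L$. Unwinding the recursion gives, for $1\le n'\le n$,
\[
Q^{n'}x_i=Q^{n'}[x_i]+\sum_{l=1}^{n'}Q^{n'-l}\bigl(u(\bm b_{i,l})+s_{i,l}\bigr)+r_{i,n'}.
\]
Take $n'=n_{j,i}$, multiply by $h_{j,i}$, and sum over $i$. By \eqref{eq:commute},
\begin{align*}
\sum_ih_{j,i}Q^{n_{j,i}}x_i
={}&\sum_{k=0}^{n-1}Q^ku(\bm d_{j,k})
+\sum_ih_{j,i}\Bigl(Q^{n_{j,i}}[x_i]+\sum_{l=1}^{n_{j,i}}Q^{n_{j,i}-l}s_{i,l}\Bigr)\\
&+\sum_ih_{j,i}\,r_{i,n_{j,i}}.
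\end{align*}
The digits $\bm b_{i,l}$ are sent over the digit channel, whose output supplies the first sum on the right. The string on link $(j,i)$ describes $[x_i]$ and the $n$ indices, which supplies the second sum. It also conveys $h_{j,i}r_{i,n_{j,i}}+z_{j,i}$ by Lemma~\ref{lem:noise}, with noise variances adding up to one at antenna $j$, as in Section~\ref{sec:proof1}. The Gaussian output is thus reproduced exactly. The expected length of the string is at most
\[
n\bigl(2\Ex\log(3^\kappa L)+1\bigr)+c\,\Ex\log(2+|x_i|)+c\,\Ex\log(2+|h_{j,i}|).
\]
The time averages of the last two terms are bounded independently of $P$, by the power constraint and the assumption on the gains.

In both cases, Lemma~\ref{lem:simulate} applies with $b=a$ and $\sigma=2n\varepsilon\Lambda+o(\Lambda)$. Its factor is
\[
M+\frac{E(\sigma+2)}a=\frac\Lambda a\bigl(1+2En\varepsilon+o(1)\bigr).
\]
This proves the second inclusion. \hfill\IEEEQED

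\section{Proof of Theorem~\ref{thm:scale}}
\label{sec:proof3}

We describe the network after scaling by $q$. A node \emph{hears} another if all links from the transmit antennas of the latter to its own receive antennas are present. There are no other links. By Theorem~\ref{thm:main}(b), we may work over $\F_p$ along a sequence approaching the zero ideal. In particular, any fixed finite list of nonzero integer polynomials in the gains may be assumed not to vanish.

\subsection{The Network}

Three sources $a,b,c$ have $q$ transmit antennas each. They hold messages $w_a,w_b,w_c$ and send $X_a,X_b,X_c$. Four \emph{observers} have $q$ receive and $q$ transmit antennas each. Observer $O_0$ hears $a$ and $b$, while $O_1,O_2,O_3$ hear $b$ and $c$. Up to invertible maps, they receive
\[
X_a+G_0X_b\qquad\text{and}\qquad X_b+G_kX_c\quad(k=1,2,3),
\]
where $G_0,\dots,G_3$ now denote invertible $q\times q$ matrices. Each is the quotient of two channel matrices, with different variables for different observers.

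Six \emph{combiners} have $2q$ receive and $q$ transmit antennas each. For $(k,k')=(2,3)$ and $(k,k')=(3,2)$, they are connected as follows.
\begin{center}
\begin{tabular}{llll}
combiner & hears & associated form & requested message\\
\hline
$U_{k,1}$ & $O_0$, $O_k$ & $X_a-G_0G_kX_c$ & $w_c$\\
$U_{k,2}$ & $U_{k,1}$, $O_1$ & $X_a+G_0G_kG_1^{-1}X_b$ & $w_b$\\
$U_{k,3}$ & $U_{k,2}$, $O_{k'}$ & $X_a-G_0G_kG_1^{-1}G_{k'}X_c$ & $w_c$
\end{tabular}
\end{center}
The form associated with an observer is the one it receives. The form of each combiner is a linear combination of the forms of the two nodes it hears.

There are seven destinations, with $2q$ receive antennas each. For each combiner, one destination hears that combiner and source $a$, and it requests the message in the last column. The \emph{final} destination hears $U_{2,3}$ and $U_{3,3}$, and it requests $w_a$ and $w_c$. In every case the rate of each message is at most $q\log p$.

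\subsection{Achievability for $q\ge2$}

The sources send uncoded symbols. Every observer and combiner sends its form, with buffering to equalize delays. This is possible because each node with $2q$ receive antennas can invert its channel and recover both signals it hears. The first six destinations subtract $X_a$ and decode.

The final destination subtracts its two signals and obtains
\[
G_0\bigl(G_2G_1^{-1}G_3-G_3G_1^{-1}G_2\bigr)X_c.
\]
The determinant of this matrix is a nonzero rational function of the gains. To see this, take $G_0=G_1=I$, $G_2=\operatorname{diag}(1,\dots,q)$, and $G_3$ a cyclic shift. The commutator of $G_2$ and $G_3$ then has exactly one nonzero entry in each row and column. So the final destination recovers $X_c$ and then $X_a$, and $d_q=3q$.

\subsection{Converse for $q=1$}

Suppose all three rates are at least $(1-\delta)\log p$. From now on, symbols denote whole blocks of length $T$, and the name of a node also denotes the block it sends. We divide entropies $H(\cdot)$ by $T\log p$ and omit the terms from Fano's inequality, which vanish with the error probability. Every transmitted block and every form has entropy at most one. The blocks $X_a,X_b,X_c$ are independent, and each has entropy at least $1-\delta$ because each message is decoded somewhere.

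Consider a combiner $U$ with form $F$. It hears two nodes $V_1,V_2$ with forms $F_1,F_2$. Put $\eta_v=H(V_v\mid F_v)$. Since $U$ is a function of $(V_1,V_2)$,
\[
H(U,F_1,F_2)\le2+\eta_1+\eta_2.
\]
Let $X'$ be the block other than $X_a$ that appears in $F$. The destination attached to $U$ recovers $X'$ from $(U,X_a)$, so
\[
H(U,X_a,X')\le2.
\]
The pair $(U,F)$ is a function of each of these two triples, and together the triples determine $X_a,X_b,X_c$. By submodularity of entropy,
\[
H(U,F)\le(2+\eta_1+\eta_2)+2-(3-3\delta).
\]
Since $H(F)\ge H(F\mid X')=H(X_a)\ge1-\delta$, we conclude that
\begin{equation}
\label{eq:step}
H(U\mid F)\le4\delta+\eta_1+\eta_2.
\end{equation}

The block sent by an observer is a function of its form, so it has $\eta=0$. Three applications of \eqref{eq:step} show that $U_{2,3}$ and $U_{3,3}$ each have entropy at most $12\delta$ given their forms. For $q=1$ the gains commute, so these two forms are \emph{equal}. The final destination decodes two messages from these two blocks, and hence
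\[
2-2\delta\le H(U_{2,3},U_{3,3})\le1+24\delta.
\]
Thus $\delta\ge1/26$. One of the three normalized rates is therefore at most $25/26$, and the other two are at most one. Letting $p\to\infty$ gives $d_1\le3-1/26$. \hfill\IEEEQED

\section{Conclusion}
\label{sec:conclusion}

We have shown that the relation between Gaussian and finite-field channels found in \cite{niesen} for one hop is an equivalence, and that it holds for every network and every choice of gains. Relays lose only a bounded rate by decoding noiseless sums. The degrees-of-freedom region always exists and is determined by the polynomial relations among the gains, so constant, fading, and large-prime-field models with the same relations give the same region. The number of antennas, in contrast, cannot be scaled out.

Two questions remain. One is whether the gap in Theorem~\ref{thm:gap} can be made independent of the gains, which would also settle a form of the edge removal problem. The other is whether spatial scale invariance holds for one-hop networks.

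\end{document}
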